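# Two Swaps per Edge: A Short Proof That Counting Swap Briberies Is Hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a simpler proof of the theorem of Boehmer, Bredereck, Faliszewski, and Niedermeier that Plurality #Swap-Bribery with unit prices is #P-hard, and #W[1]-hard when parameterized by the swap radius. The same way of counting swaps also yields two hardness proofs for Borda, one of which answers a question that they left open.

## 1 Introduction

Suppose that a festival jury ranks the competing films, and that the prize goes to the film with the most first places. The rankings are copied by hand, and now and then two neighboring titles get interchanged. If $r$ such slips were made, how likely is a given film to get the prize? To answer this, one counts the elections at swap distance $r$ from the true one in which this film wins. This is the Plurality #Swap-Bribery problem.

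It is easy to decide whether $r$ swaps suffice to make the film win [6]. Yet, Boehmer et al. [3] showed that the counting problem is hard, even for the parameterization by $r$. Their reduction uses extra candidates whose scores prevent unwanted swaps. We show that these candidates are unnecessary: two disjoint groups of votes must change in any case, and they use up the whole budget.

### 1.1 Main Contributions

1. Our main contribution is a short proof of the main Plurality result of Boehmer et al. [3, Theorem 1], at full strength (Theorem 1). Section 3.1 contains the whole argument.

2. As by-products, we obtain two results for Borda, parameterized by the radius. We give a shorter proof that #Destructive Shift-Bribery is #W[1]-hard (Theorem 2), and we show the same for #Swap-Bribery (Theorem 3). The latter problem was left open in [3], and we know of no later solution.

### 1.2 Related Work

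The only earlier proof of Theorem 1 that we know of is that of Boehmer et al. [3], and our construction grew out of it. We keep their source problem, their edge voters, and their idea of a candidate $b$ with $k$ surplus points and one voter for each vertex on one side of the graph.

In their election, each surplus point travels through both sides of the graph to a sink candidate, and a set of $3k+1$ blocking candidates keeps it on this route. The analysis first shows that the blockers' scores cannot change. It then deduces which candidates can reach the top of each vote, and finally traces the points through three layers of voters. Our proof has no blockers, no sink, and no third layer. In place of the three-stage analysis, it compares two lower bounds with the budget. The radius drops from $3k$ to $2k$.

Swap- and Shift-Bribery are due to Elkind et al. [6], and Shiryaev et al. [7] used swaps to measure the robustness of winners. Viewing swaps as a flow of points is familiar from algorithms for the decision problem; see Dorn and Schlotter [5]. Bachrach et al. [1] and Baumeister and Hogrebe [2] obtained #P-hardness results for winning probabilities under related models of uncertainty.

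## 2 Preliminaries

**Elections.** An election consists of a set of $m$ candidates and a list of voters, each with a vote, that is, a linear order of the candidates. A set written inside a vote stands for its members in some fixed order.

**Voting Rules.** A candidate's Plurality score is the number of votes in which it is first. Under Borda, each vote gives a candidate one point for every candidate ranked below it. All candidates with the highest score win.

**Swap Distance.** A swap exchanges two adjacent candidates in one vote. The swap distance of two votes is the least number of swaps that turn one into the other. Equivalently, it is the number of pairs of candidates that they order differently. For two elections, we sum these distances voter by voter.

**Swap- and Shift-Bribery.** All prices are unit prices. An instance of #Swap-Bribery consists of an election $E$, a designated candidate $p$, and a radius $r$. A *solution* is an election at swap distance exactly $r$ from $E$ in which $p$ wins, and the task is to count the solutions. In #Destructive Shift-Bribery, we count the ways to move the designated candidate backward, by exactly $r$ positions in total, so that it does not win.

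**Counting Complexity.** An instance of #Matching consists of a bipartite graph $G$, with sides $U$ and $W$ and edge set $F$, and an integer $k$. The task is to count the matchings with $k$ edges. We assume $1\le k\le |F|$, as the other cases are trivial. Like Boehmer et al., we rely on two facts:

- #Matching is #P-hard, already for perfect matchings (Valiant [8]).
- #Matching is #W[1]-hard when parameterized by $k$ (Curticapean and Marx [4, Theorem 1.2]).

So a polynomial-time Turing reduction from #Matching whose queries have radius $O(k)$ proves both #P-hardness and #W[1]-hardness for the parameterization by the radius.

## 3 Complexity Results

We prove the main theorem first. The Borda results come afterwards and are independent of it.

### 3.1 Plurality and #Swap-Bribery

**Theorem 1** (Boehmer et al. [3]). *With unit prices, Plurality #Swap-Bribery is #P-hard, and it is #W[1]-hard when parameterized by the swap radius.*

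*Proof.* Let $(G,k)$ be an instance of #Matching. By adding isolated vertices, we may assume that $|W|=n$ and $|U|=n+k$ for some $n\ge k$.

The candidates are the vertices and two more, $b$ and $p$. Below, dots stand for the remaining candidates in the order $b\succ U\succ W\succ p$. The election has:

1. a *vertex voter* $b\succ u\succ\cdots$ for each $u\in U$;
2. an *edge voter* $u\succ w\succ\cdots$ for each edge $uw$, where $u\in U$ and $w\in W$;
3. *filler voters* $c\succ b\succ\cdots$, with $c\neq b$, who raise the scores of $p$ and of each $u\in U$ to $n$, and the score of each $w\in W$ to $n-1$.

The last item is possible because all degrees in $U$ are at most $n$. Candidate $b$ has score $n+k$. We designate $p$ and choose radius $2k$.

To *flip* a vote is to swap its first two candidates. For $k$-element sets $S\subseteq U$ and $M\subseteq F$, let $E_{S,M}$ be the election obtained by flipping the corresponding vertex and edge votes. These elections are distinct, and all are at distance $2k$ from the original one.

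**Step 1: Every solution is some $E_{S,M}$.** Let $A=\{b\}\cup U$. Since $|A|>2k$, a candidate ranked below all of $A$ cannot reach the top of that vote. In particular, $p$ cannot gain points, as it is last wherever it is not first. So, in a solution, every candidate has at most $n$ points. Thus $b$ loses at least $k$ points, and so does the set $A$ as a whole, which starts with $n|A|+k$. This means that:

- at least $k$ vertex voters change their top choice, and
- at least $k$ voters change their top choice from a member of $A$ to a nonmember.

The two groups are disjoint, because vertex voters rank $A$ above everyone else. There are only $2k$ swaps, so each group has exactly $k$ voters, each of their votes is flipped, and nothing else changes. A flip moves the top choice out of $A$ only in an edge vote. Hence the solution is some $E_{S,M}$.

**Step 2: The solutions correspond to matchings.** Write $\deg_M(v)$ for the number of edges of $M$ at vertex $v$, and let $\mathbf 1_S$ be the indicator function of $S$. In $E_{S,M}$, both $b$ and $p$ have score $n$, while $u\in U$ and $w\in W$ have scores
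$$n+\mathbf 1_S(u)-\deg_M(u)\qquad\text{and}\qquad n-1+\deg_M(w).$$
So $p$ wins exactly if $M$ touches every vertex of $S$ and touches no vertex of $W$ twice. As $|S|=|M|$, this holds exactly if $M$ is a matching and $S$ is its set of endpoints in $U$.

Therefore the number of solutions equals the number of matchings with $k$ edges. The election can be built in polynomial time and the radius is $2k$, so both claims follow. ∎

The proof also covers the usual variants of the problem. If we allow distance *at most* $2k$, then no word of either step changes. If $p$ must be the unique winner, then we give $p$ one more filler voter. If we count the elections where $p$ loses, then we subtract this count from the number of all elections at distance $r$. For $N$ voters, the latter is the coefficient of $x^r$ in $\prod_{i=1}^{m}(1+x+\dots+x^{i-1})^{N}$, and is computable in polynomial time.

### 3.2 Borda and #Shift- and #Swap-Bribery

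For Borda, we again choose the scores so that the unavoidable changes exhaust the budget. To set the scores, we use the standard device of reversed votes, also employed in [3].

A vote and its reverse together give $m-1$ points to everyone. Now let a vote $\pi$ rank $c$ directly ahead of $c'$, and pair $\pi$ with its reverse in which $c$ and $c'$ are exchanged. This pair gives $m$ points to $c$, $m-2$ points to $c'$, and $m-1$ points to everyone else. We call it a *transfer from $c'$ to $c$, based on $\pi$*. All our votes come in pairs of these two kinds, and we state scores after subtracting $m-1$ for each pair.

The first result is the hardness half of [3, Theorem 6].

**Theorem 2** (Boehmer et al. [3]). *With unit prices, Borda #Destructive Shift-Bribery is #W[1]-hard when parameterized by the shift radius.*

*Proof.* Given $(G,k)$, take as candidates the vertices and $d,b,y,z$. For each edge $uw$, include the *edge vote* $d\succ b\succ u\succ w\succ z\succ\cdots$ and its reverse. Add $4k$ transfers from $z$ to $d$, $5k$ transfers from $y$ to $z$, and $k-1$ transfers from $y$ to each vertex. Base all of them on votes that begin with $d\succ z$.

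Then $d$ has score $4k$, $z$ has score $k$, each vertex has score $k-1$, $b$ has score $0$, and $y$ has a negative score. Outside the edge votes, $d$ is always last or directly ahead of $z$.

We designate $d$ and choose radius $3k$, so $d$ ends with score $k$. Since $d$ cannot pass $y$ without passing $z$, it remains a winner exactly if it never passes $z$, passes $b$ at most $k$ times, and passes each vertex at most once. The first two conditions let $d$ move only in edge votes, in at most $k$ of them, and by at most three positions in each. To reach $3k$, it must move by three positions in exactly $k$ edge votes. The third condition says that these edges form a matching.

So the number of matchings with $k$ edges is the number of all ways to shift $d$ back by $3k$ positions, minus the oracle's answer. The former is the coefficient of $x^{3k}$ in $\prod_v(1+x+\dots+x^{\ell_v})$, where voter $v$ ranks $\ell_v$ candidates below $d$. It is computable in polynomial time. ∎

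For the next result, we borrow the shape of the edge votes and the subtraction of two oracle answers from the proof of [3, Theorem 6]. What is new is that a lead of $4k$ points must be erased with only $3k$ swaps, which excludes all stray swaps.

**Theorem 3.** *With unit prices, Borda #Swap-Bribery is #W[1]-hard when parameterized by the swap radius.*

*Proof.* Given $(G,k)$, take as candidates the vertices and $p,b,y,z$. For each edge $uw$, include the *edge vote* $b\succ u\succ w\succ p\succ\cdots$ and its reverse. Add transfers from $y$, namely $4k$ to $b$, $k$ to $z$, and $k-1$ to each vertex. Base all of them on votes with $b$ first and $p$ last. Call this election $E_0$, and let $E_1$ have one more such transfer from $y$ to $z$.

In $E_i$, candidate $p$ has score $0$, $b$ has score $4k$, $z$ has score $k+i$, each vertex has score $k-1$, and $y$ has a negative score. Outside the edge votes, either $p$ is ahead of $b$, or at least four candidates separate them. For both elections, we designate $p$ and choose radius $3k$.

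Consider a solution for either election. It reverses $3k$ pairs of candidates in total. Each reversal lowers the lead of $b$ over $p$ by at most one, except that $p$ overtaking $b$ lowers it by two. So $p$ overtakes $b$ in at least $k$ votes.

Overtaking reverses the pair $\{b,p\}$ and, for each $c$ between them, at least one of $\{b,c\}$ and $\{c,p\}$. It therefore costs at least three swaps in an edge vote, and more in any other vote. Hence exactly $k$ edge votes change, each by exactly three reversals, and nothing else changes. Each changed vote now begins with one of
$$p\succ b\succ u\succ w,\qquad u\succ p\succ b\succ w,\qquad u\succ w\succ p\succ b .$$
In these three forms, $p$ gains $3$, $2$, or $1$ points, respectively, and the lead of $b$ falls by four.

Conversely, every such modification of $k$ edge votes has distance $3k$. It ties $b$ with $p$, leaves the scores of $y$ and $z$ unchanged, and gives $p$ some score $g\ge k$. It is a solution for $E_0$ exactly if no vertex has score above $g$. It is a solution for $E_1$ exactly if, in addition, $g\geq k+1$.

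Thus the answer for $E_0$ minus the answer for $E_1$ counts the modifications in which $g=k$ and no vertex has score above $k$. Here $g=k$ means that all $k$ votes take the third form, in which $u$ and $w$ gain one point each. So no vertex exceeds $k$ exactly if the $k$ edges form a matching. The difference is therefore the number of matchings with $k$ edges. ∎

## 4 Conclusions

The hardness of Plurality #Swap-Bribery follows from one count: $k$ points must leave a candidate, $k$ points must leave a set containing this candidate, and no voter can help with both. Similar counts handle Borda, including the open case of #Swap-Bribery parameterized by the radius. Our reductions need many candidates, so they do not address the parameterization by the number of candidates, which Boehmer et al. also asked about.

## References

[1] Y. Bachrach, N. Betzler, and P. Faliszewski. Probabilistic possible winner determination. In *Proceedings of AAAI 2010*, pages 697–702.

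[2] D. Baumeister and T. Hogrebe. Complexity of election evaluation and probabilistic robustness: Extended abstract. In *Proceedings of AAMAS 2020*.

[3] N. Boehmer, R. Bredereck, P. Faliszewski, and R. Niedermeier. On the robustness of winners: Counting briberies in elections. arXiv:2010.09678, 2020. Conference version: Winner robustness via swap- and shift-bribery: Parameterized counting complexity and experiments. In *Proceedings of IJCAI 2021*, pages 52–58. Theorem numbers refer to the arXiv version.

[4] R. Curticapean and D. Marx. Complexity of counting subgraphs: Only the boundedness of the vertex-cover number counts. In *Proceedings of FOCS 2014*. Theorem numbers refer to arXiv:1407.2929.

[5] B. Dorn and I. Schlotter. Multivariate complexity analysis of swap bribery. *Algorithmica*, 64(1):126–151, 2012.

[6] E. Elkind, P. Faliszewski, and A. Slinko. Swap bribery. In *Proceedings of SAGT 2009*, pages 299–310.

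[7] D. Shiryaev, L. Yu, and E. Elkind. On elections with robust winners. In *Proceedings of AAMAS 2013*.

[8] L. Valiant. The complexity of computing the permanent. *Theoretical Computer Science*, 8(2):189–201, 1979.
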